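\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Qbar}{\overline{\Q}}

\begin{document}

\title[Wieferich Primes in Dynamical Sequences]{Wieferich Primes in Dynamical Sequences over Function Fields}
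\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37P30; Secondary 11G50, 37F46}

\begin{abstract}
Let $K$ be a function field of characteristic $0$, let $\varphi\in K(x)$ have degree $d\geq 2$, and let $\alpha\in\bP^1(K)$ have positive canonical height. Ghioca, Nguyen and Tucker proved that $\varphi^{m+n}(\alpha)-\varphi^m(\alpha)$ has a squarefree doubly primitive divisor when $m$ and $n$ are large. We prove that nearly all doubly primitive divisors are squarefree. Apart from two natural classes of counter-examples, the number of failures with $m+n\leq N$ is at most $\exp(C(\log N)^{10})$, while Vojta's inequality allows $\epsilon d^N$. The same bound holds for the primitive divisors of $\varphi^n(\alpha)-\beta$. Over $\Qbar$ we show that the number of failures is finite as soon as $\alpha$ is active at one stable parameter.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

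Let $\kappa$ be an algebraically closed field of characteristic $0$ and let $K$ be the function field of a curve over $\kappa$. The primes of $K$ are its places that are trivial on $\kappa$. We fix $\varphi\in K(x)$ of degree $d\geq 2$ and write $h_K$ and $\hhat$ for the Weil height and the canonical height on $\bP^1(\overline K)$. If $\fp$ is a prime of good reduction, then $\alpha\in\bP^1(K)$ has \emph{portrait} $(m,n)$ modulo $\fp$ when its reduction enters a cycle of exact length $n$ after exactly $m$ steps. Such a prime is a \emph{doubly primitive divisor} of $\varphi^{m+n}(\alpha)-\varphi^m(\alpha)$. It is \emph{squarefree} if $\varphi^{m+n}(\alpha)\not\equiv\varphi^m(\alpha)\pmod{\fp^2}$. Congruences between points reducing to $\infty$ are read in the coordinate $1/x$.

Primitive divisors in orbits were studied by Ingram and Silverman \cite{IS}, Faber and Granville \cite{FG}, and Gratton, Nguyen and Tucker \cite{GNT13}. Using a theorem of Yamanoi \cite{Yam}, Ghioca, Nguyen and Tucker \cite{GNT18} showed that all but finitely many admissible portraits are realized by a squarefree divisor. For large $m$ and $n$, their proof produces $\gg d^{m+n}$ such divisors. As a model for their result they point to Gleason's theorem \cite{DH}: for $\varphi(x)=x^2+t$, \emph{every} root of $\varphi^n(0)\in\C[t]$ is simple.

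We ask how much of Gleason's theorem survives for an arbitrary pair $(\varphi,\alpha)$. A divisor that is not squarefree is a tangency between the graph of $\alpha$ and a curve of preperiodic points, so it is an unlikely intersection. For sections of elliptic surfaces, which correspond to Latt\`es maps, such tangencies are finite in number by Corvaja--Demeio--Masser--Zannier \cite{CDMZ} and Ulmer--Urz\'ua \cite{UU}. Their proofs use the Betti foliation, which a bifurcating family does not have. For general families, transversality is known at almost every parameter for the bifurcation measure; see De Th\'elin--Gauthier--Vigny \cite{DGV} and the recent quantitative work \cite{Reg}. Inequalities of $abc$ type, including Vojta's conjecture (a proof of which is announced in \cite{OAI}), have an error of $\epsilon$ times the height. They therefore leave room for $\epsilon d^{m+n}$ tangencies.

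\begin{defi}\label{def:W}
A prime $\fp$ of good reduction is \emph{unramified up to $L$} if, for $0\leq j<L$, the reduction of $\varphi^j(\alpha)$ is a critical point only when $\varphi^j(\alpha)$ is itself a critical point of $\varphi$. We call $\fp$ a \emph{Wieferich prime of length $m+n$} for $(\varphi,\alpha)$ if:
\begin{itemize}
\item[(i)] $\alpha$ has portrait $(m,n)$ modulo $\fp$, and $\varphi^{m+n}(\alpha)\equiv\varphi^m(\alpha)\pmod{\fp^2}$;
\item[(ii)] $\fp$ is unramified up to $m+n$;
\item[(iii)] the multiplier of the cycle reached by $\alpha$ modulo $\fp$ is not $1$.
\end{itemize}
\end{defi}

The point $\alpha$ may be critical, as in Gleason's theorem. Conditions (ii) and (iii) remove repeated factors that are forced by algebraic identities.

\begin{example}
If $\varphi(x)=x^2+t$ and $\alpha=t$, then $\varphi^n(\alpha)-\alpha=\varphi^n(0)^2$, and every prime with portrait $(0,n)$ violates (ii). If $\varphi(x)=x+x^2$ and $\alpha=t$, then $\varphi^{m+1}(\alpha)-\varphi^m(\alpha)=\varphi^m(t)^2$, and every prime dividing this polynomial violates (iii). In both examples exponentially many primes satisfy (i).
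\end{example}

Our main result replaces the exponential bound by a quasi-polynomial one, for every rational map.

\begin{thm}\label{thm:main}
Let $\varphi\in K(x)$ have degree at least $2$ and let $\alpha\in\bP^1(K)$ satisfy $\hhat(\alpha)>0$. There is a constant $C$ such that, for every $N\geq 2$, the pair $(\varphi,\alpha)$ has at most $\exp(C(\log N)^{10})$ Wieferich primes of length at most $N$.
\end{thm}

If $\varphi$ is not isotrivial, the hypothesis says only that $\alpha$ is not preperiodic \cite{Bak09}. The proof also applies to ordinary primitive divisors.

\begin{thm}\label{thm:target}
Let $\varphi$ and $\alpha$ be as in Theorem~\ref{thm:main}, and let $\beta\in\bP^1(K)$ lie outside the orbit of $\alpha$. There is a constant $C$ such that, for every $N\geq2$, at most $\exp(C(\log N)^{10})$ primes $\fp$ have the following property. For some $L\leq N$, the prime $\fp$ is unramified up to $L$ and
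$$\varphi^L(\alpha)\equiv\beta\pmod{\fp^2},\qquad \varphi^j(\alpha)\not\equiv\beta\pmod{\fp}\quad\text{for }0\leq j<L.$$
\end{thm}

For a large class of pairs we obtain finiteness. When $\kappa\subset\C$, we may view $\varphi$ as a holomorphic family $f_t$. The point $\alpha$ is \emph{active} at $t_0$ if the maps $t\mapsto f_t^j(\alpha(t))$ do not form a normal family near $t_0$. The parameter $t_0$ is \emph{stable} if the Julia set moves holomorphically near $t_0$. Stable parameters form a dense open set, which contains the hyperbolic ones \cite[Chapter~4]{McM}.

\begin{thm}\label{thm:finite}
Suppose that $\kappa=\Qbar$ and that, for some embedding $\Qbar\subset\C$, the point $\alpha$ is active at a stable parameter. Then $(\varphi,\alpha)$ has only finitely many Wieferich primes.
\end{thm}

\begin{remark}
We expect finiteness whenever $\hhat(\alpha)>0$, but we do not prove it. Since Wieferich primes are permuted by Galois conjugation, Theorem~\ref{thm:main} shows that one of length $L\geq 2$ has degree at most $\exp(C(\log L)^{10})$ over a field of definition of $(\varphi,\alpha)$. Any lower bound $\exp(L^\epsilon)$ for these degrees would thus give finiteness. Note also that we count primes without multiplicity, and that we make no claim when $K$ is a number field.
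\end{remark}

To prove Theorem~\ref{thm:main}, we view a Wieferich prime as an algebraic parameter $t$ and embed it in $\C$ at random. We show that, with positive probability, the derivative of $f_t^j(\alpha(t))$ with respect to $t$ grows exponentially along the whole orbit. This rules out a tangency. The difficulty is that one very close approach to a critical point can erase all earlier growth. Equidistribution does not detect such approaches, and they do occur for points of small height \cite{Aut}. We prove that the points at which they are too likely lie on very few algebraic curves. By B\'ezout's theorem, most orbits can visit these curves only rarely.

Our tool is an interpolation determinant in the style of Bombieri--Pila \cite{BP}. Its entries are monomials in iterates, as in the work of Baker \cite{Bak06} and Looper \cite{Loo}. Section~\ref{sec:eg} gives examples and Section~\ref{sec:heights} sets up the heights. The determinant inequality is proved in Section~\ref{sec:det} and applied to the critical locus in Section~\ref{sec:crit}. Theorems~\ref{thm:main} and~\ref{thm:target} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:finite} in Section~\ref{sec:finite}.

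\section{Examples}\label{sec:eg}

Wieferich primes exist. If $\varphi(x)=x^2$ and $\alpha=1+g(t)^2$ for a non-constant polynomial $g$, then every root of $g$ is one. To apply Theorem~\ref{thm:finite}, we use the standard fact that a non-preperiodic $\alpha$ is active at any parameter where it lands on a repelling cycle.

\subsection{Deformations of a power map}
Let $\varphi\in\Qbar(t)(x)$ have good reduction $x^d$ at $t=0$. Let $\alpha\in\Qbar(t)$ be non-preperiodic, with $\alpha(0)$ a root of unity. Since $x^d$ is hyperbolic, Theorem~\ref{thm:finite} applies. So for all but finitely many $(m,n)$, every doubly primitive divisor satisfying (ii) and (iii) is squarefree.

\subsection{Translates of a point}
Let $\kappa=\Qbar\subset\C$, let $\varphi$ be non-isotrivial, and let $\alpha\in K$. Then Theorem~\ref{thm:finite} applies to $\alpha+u$ for all algebraic $u$ in a dense open subset of $\C$.

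Indeed, consider the $u\in\C$ for which an equation $f_t^j(\alpha(t)+u)=p(t)$, with $p(t)$ a repelling periodic point, has an isolated solution at a stable parameter. This set is open by Hurwitz's theorem. For all but countably many $u_1$, the point $\alpha+u_1$ is not preperiodic, so it is active somewhere \cite{DeM16}. By Montel's theorem, one of these equations has an isolated solution $t_1$ with $\alpha(t_1)\neq\infty$. For a stable $t$ near $t_1$, the same equation has a solution $u$ near $u_1$. Hence the set is dense.

\section{Absolute values and heights}\label{sec:heights}

We prove Theorems~\ref{thm:main} and~\ref{thm:target} together; for the former, choose any $\beta$ outside the orbit of $\alpha$. We may extend $K$, conjugate $\varphi$, and discard finitely many primes. So we assume that the critical points $c_1,\ldots,c_{2d-2}$, listed with multiplicity, lie in $K$.

\subsection{A model}
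Choose a finitely generated field $k\subset\kappa$ and a smooth affine curve $B$ over $k$, with $K=\kappa(B)$, such that:
\begin{itemize}
\item $\varphi$ has a homogeneous lift $\Phi$ over $k[B]$ whose resultant is a unit;
\item $c_i\in k[B]$, and the Jacobian of $\Phi$ is a unit times $\prod_i(X-c_iY)$;
\item each of $\alpha$, $\beta$ is given by two elements of $k[B]$ without common zeros;
\item there is an \'etale function $\xi\colon B\to\A^1$.
\end{itemize}
Write $f_t$ for the specialization of $\varphi$ at $t$, and put $F(t,z)=(t,f_t(z))$ and $a_j=\varphi^j(\alpha)$. The primes we count are points $t\in B(\kbar)$.

We realize $B$ as the generic fiber of a smooth morphism $\cB\to V$ of affine $\Q$-varieties, with $\Q(V)=k$, in such a way that the properties above hold on $\cB$, fiber by fiber. Fix a closed embedding of $\cB$ in an affine space; this gives the \emph{coordinates} of $t$. Constants, implied or not, depend only on these data unless we say otherwise.

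A \emph{curve} in $B\times\bP^1$ will be reduced, defined over $k$, and without vertical components. \emph{Irreducible} means irreducible over $k$. The generic fiber of a curve $\Gamma$ is a finite subset of $\bP^1(\overline K)$, and we put $\deg\Gamma=\sum_x(1+h_K(x))$, summed over this subset. This is the degree for an ample class on a compactification. Hence two curves without a common component meet in $O(\deg\Gamma\cdot\deg\Gamma')$ points. Since $h_K-\hhat$ is bounded,
\begin{equation}\label{eq:deg}
\deg F^{-j}(\Gamma)=O(d^j\deg\Gamma).
\end{equation}
An irreducible curve $\Gamma$ is \emph{periodic} if $F^g(\Gamma)=\Gamma$ for some $g\geq1$. Then an iterate of $F$ is the identity on $\Gamma$, and $\deg F^j(\Gamma)=O(\deg\Gamma)$ for all $j\geq0$.

\subsection{Absolute values}
We need a height on the constant field $\kbar$, and we use one of Moriwaki's type \cite{Mor}. If $k$ is a number field, it is the usual absolute height.

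Write $k$ as a finite extension of $k_0=\Q(u_1,\ldots,u_r)$. For nonzero $P\in\Z[u]$, let $\mathrm m(P)$ be the mean of $\log|P|$ on the torus $|u_1|=\cdots=|u_r|=2$. By Jensen's formula, $\mathrm m(P)\geq(\log2)\deg_{u_i}P$ for each $i$. The following absolute values on $k_0$ satisfy the product formula:
\begin{itemize}
\item the Gauss extension of each $p$-adic absolute value, with weight $1$;
\item $\exp(-\mathrm m(P)\ord_P(\cdot))$, with weight $1$, for each non-constant irreducible $P\in\Z[u]$ up to sign;
\item evaluation at the points of the torus with algebraically independent coordinates, weighted by Haar probability measure.
\end{itemize}
Extend them to finite extensions with the usual weights. This defines a height $h$ on projective spaces over $\kbar$. The elementary properties of Weil heights \cite[Chapters~1--2]{BG} hold with the same proofs. We do not use Northcott's property.

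The archimedean absolute values define a \emph{random embedding} $\sigma\colon\kbar\to\C$. One picks a point of the torus and then extends the resulting embedding of $k_0$, uniformly at random on each finite extension. We write $\Prob$ and $\Ex$ for probability and expectation with respect to $\sigma$. Both are Galois invariant. If $[\cdot,\cdot]\leq1$ is the chordal distance, the product formula gives Liouville's inequality
\begin{equation}\label{eq:Liouville}
\Ex\bigl(-\log[x^\sigma,y^\sigma]\bigr)\leq h(x)+h(y)+O(1)\qquad\text{for }x\neq y\text{ in }\bP^1(\kbar).
\end{equation}

Suppose that $P_0,\ldots,P_s\in\Z[u]$ have no common factor, and let $h_0$ be the height of $[P_0:\cdots:P_s]$. Then $\mathrm m(P_i)\leq h_0$ for each nonzero $P_i$. Together with Mahler's bound for coefficients, this shows that
\begin{equation}\label{eq:size}
\text{each $P_i$ has degree $O(h_0)$ and coefficients of size $e^{O(h_0)}$.}
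\end{equation}

\subsection{Heights}
Let $h(t)$ be the height of the affine coordinates of $t$. The next lemma is a form of the specialization theorem of Call and Silverman \cite{CS}.

\begin{lemma}\label{lem:H}
There is a constant $H$ such that the following holds for all large $L$. If $a_L(t)=\beta(t)$, or if $a_L(t)=a_m(t)$ for some $m<L$, then $h(t)\leq H$ and $h(a_j(t))\leq H$ for $0\leq j\leq L$.
\end{lemma}
\begin{proof}
Since the resultant of $\Phi$ is a unit, $h(f_t(z))\geq dh(z)-O(1+h(t))$. It follows that $h(a_j(t))\leq C(1+h(t))$ for $j\leq L$, with $C$ independent of $j$ and $L$. In the first case we use descending induction, and in the second we take a point of greatest height in the orbit. Now fix $j$ for which the function $a_j$ has such large degree that $h(a_j(t))\geq(C+1)h(t)-O(1)$ on $B(\kbar)$. For $L\geq j$, the two inequalities bound $h(t)$.
\end{proof}

From now on $N$ is sufficiently large, and $o(1)$ refers to $N\to\infty$. Put
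$$\Lambda=\log N,\qquad \eta=\Lambda^{-9/4},\qquad J_*=\lceil3\Lambda\rceil,\qquad G=\lceil\Lambda^{10}\rceil.$$
A parameter $t\in B(\kbar)$ is \emph{low} if $h(t)\leq H$ and $h(a_j(t))\leq H$ for $0\leq j\leq2G$. A point $(t,z)$ is \emph{low} if $t$ is low and $h(f_t^j(z))\leq H$ for $0\leq j\leq J_*$.

Let $Q\subset\cB(\C)$ be the compact set on which all coordinates are at most $e^{10H}$ in absolute value. By Markov's inequality,
\begin{equation}\label{eq:Q}
\Prob(t^\sigma\notin Q)\leq 1/10\qquad\text{if $t$ is low.}
\end{equation}
By compactness, each $t\in Q$ is the center of a disc of fixed radius in its fiber of $\cB\to V$, on which $\xi$ is a coordinate. Discs and derivatives in the parameter always refer to $\xi$. On $\bP^1(\C)$, a disc refers to whichever of the coordinates $z$, $1/z$ has modulus at most $1$ at its center. Norms of derivatives are taken in the spherical metric. There is $C_0\geq2$ such that, on all these parameter discs,
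\begin{equation}\label{eq:Lip}
\|(f_t^j)'\|\leq C_0^j,\qquad\|\partial_\xi f_t^j\|\leq C_0^j,\qquad\|a_j'\|\leq C_0^{j+1}.
\end{equation}
We will also use Montel's theorem in the following form: a holomorphic map on a disc of radius $\rho$ that omits $0,1,\infty$ has spherical derivative $O(1/\rho)$ on the concentric disc of radius $\rho/2$.

\section{A determinant inequality and its consequences}\label{sec:det}

\begin{lemma}\label{lem:det}
Let $x\mapsto\mathbf v(x)\in\bP^{n-1}(\kbar)$ be a family of points of height at most $H'$, and let an event $\cA_x$ be given for each $x$. Let $w,P>0$. Suppose that for each $\sigma$ there is a subspace $W_\sigma\subset\C^n$ of dimension at most $w$ with this property: whenever $\cA_x$ occurs, a unit vector representing $\mathbf v(x)^\sigma$ is within $e^{-P}$ of $W_\sigma$. Then the points $\mathbf v(x)$ with
$$\Prob(\cA_x)>\frac wn+\frac{H'+\log n}{P}$$
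lie in a hyperplane.
\end{lemma}
\begin{proof}
Suppose that $n$ such points $\mathbf v(x_i)$ are linearly independent. Let $\Delta_\sigma$ be the absolute value of the determinant of unit vectors representing the $\mathbf v(x_i)^\sigma$. The corresponding quantity at a nonarchimedean place is at most $1$. So the product formula gives
$$\Ex(-\log\Delta_\sigma)\leq n\bigl(H'+\tfrac12\log n\bigr).$$
Let $r_\sigma$ be the number of events $\cA_{x_i}$ that occur. The matrix formed by the corresponding rows has operator norm at most $\sqrt n$, and it is within $\sqrt n\,e^{-P}$ of a matrix of rank at most $w$. Hence all but $w$ of its singular values are at most $\sqrt n\,e^{-P}$, and $\Delta_\sigma\leq n^{n/2}e^{-P(r_\sigma-w)}$. Therefore
$$\sum_i\Prob(\cA_{x_i})=\Ex(r_\sigma)\leq w+n(H'+\log n)/P,$$
a contradiction.
\end{proof}

Let $\nu\colon\bP^1\to\bP^{d-1}$ be given by the monomials of degree $d-1$. For large $J$, let $j_0$ be the least integer with $d^{j_0}\geq C_1J$, where $C_1$ is a large constant. Put
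$$\mathbf m_J(t,z)=\bigotimes_{0\leq j<J}\nu(f_t^j(z)),\qquad\mathbf b_J(t)=\bigotimes_{j_0\leq j<J}\nu(a_j(t)).$$
These have $d^J$ and $d^{J-j_0}\gg d^J/J$ coordinates respectively. Using the lift $\Phi$, we write the coordinates as polynomials of degree $O(d^J)$ in $t$ and $z$. At low points, however, their heights are only $O(J)$, provided that $J\leq J_*$ for $\mathbf m_J$ and $J\leq2G$ for $\mathbf b_J$.

\begin{lemma}\label{lem:indep}
The coordinates of $\mathbf m_J(t,\cdot)$ for a fixed $t$, those of $\mathbf b_J$, and those of $\mathbf b_J\otimes\mathbf m_J$ form three linearly independent families over $\kbar$.
\end{lemma}
\begin{proof}
The elements $1,z,\ldots,z^{d-1}$ form a basis of $\kbar(z)$ over $\kbar(f_t(z))$. Iterating this proves the first claim.

For the second, let $j<J$ be least such that the monomials in $a_{j_0},\ldots,a_j$ with exponents less than $d$ are dependent. Then $a_j$ is a root of a nonzero polynomial whose coefficients are linear combinations of such monomials in $a_{j_0},\ldots,a_{j-1}$. By Gauss's lemma,
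$$h_K(a_j)\leq(d-1)\sum_{j_0\leq i<j}h_K(a_i).$$
Since $h_K(a_i)=d^i\hhat(\alpha)+O(1)$, we get $d^{j_0}\hhat(\alpha)=O(J)$. This is false when $C_1$ is large. The third claim follows from the first two.
\end{proof}

The next two lemmas treat two settings at once:
\begin{itemize}
\item $Y=B$ and $g_j=a_j$, where we consider only complex points in $Q$;
\item $Y=\{t\}\times\bP^1$ for a fixed low $t$, and $g_j=f_t^j$, where we consider only embeddings with $t^\sigma\in Q$.
\end{itemize}
A small disc in $Y^\sigma$ is \emph{$J$-tame} if each $g_j$ with $j<J$ maps the concentric disc of twice the radius to a set of spherical diameter at most $1/10$.

\begin{lemma}\label{lem:tame}
Let $J$ be large, with $J\leq2G$ in the first setting and $J\leq J_*$ in the second. For each $\sigma$, let at most $R$ discs in $Y^\sigma$ be given, all $J$-tame, where $1\leq R\leq d^J$. For each low $x\in Y$, let $\cA_x$ be an event which implies that $x^\sigma$ lies in one of these discs. Then
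$$\Prob(\cA_x)=O\bigl(J^2(R/d^J)^{1/2}\bigr)$$
for all but $O(d^J)$ low points $x$.
\end{lemma}
\begin{proof}
Use $\mathbf b_J$ in the first setting and $\mathbf m_J(t,\cdot)$ in the second. On the double of a tame disc, each $g_j$ has a holomorphic lift to $\C^2$ of norm between $1$ and $2$. So the tensor product has a holomorphic lift of norm between $C^{-J}$ and $C^J$. By Cauchy's estimate, a Taylor polynomial of degree $O(P+J)$ approximates this lift on the disc with relative error $e^{-P}$. The coefficients of these Taylor polynomials span a space of dimension $w=O(R(P+J))$. Apply Lemma~\ref{lem:det} with $P=(d^J/R)^{1/2}$. By Lemma~\ref{lem:indep}, a hyperplane contains the images of $O(d^J)$ points.
\end{proof}

Put $\chi=\frac18\log d$.

\begin{lemma}\label{lem:cover}
There is a constant $\gamma\in(0,1)$ such that, for large $J$, the points at which $\|g_J'\|\leq e^{\chi J}$ can be covered by $O(Jd^J)$ discs that are $\lfloor(1+\gamma)J\rfloor$-tame.
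\end{lemma}
\begin{proof}
Let $Z\subset Y^\sigma$ consist of the ramification points of $g_J$ and the points where a non-constant $g_j$ with $j\leq J$ takes one of the values $0,1,\infty$. Then $\#Z=O(d^J)$. For a point $x$ with $\|g_J'(x)\|\leq d^{J/8}$, put
$$\rho=\rho(x)=\min\{d^{-J/4},\dist(x,Z)\}.$$
The points with $\rho\leq C_0^{-3J}$ are covered by $O(d^J)$ discs of radius $O(C_0^{-3J})$, and these are $2J$-tame by \eqref{eq:Lip}.

Consider any other $x$. By Montel's theorem there is a constant $c>0$ such that, on $D(x,4c\rho)$, each $g_j$ with $j\leq J$ has derivative $O(1/\rho)$ and image of diameter at most $1/10$. Let $\zeta$ be $g_J$ followed by a rotation of the sphere taking $g_J(x)$ to $0$. For a suitable constant $C$, the function $\log(C/(\rho|\zeta'|))$ is positive and harmonic on $D(x,4c\rho)$, and its value at $x$ is at least $\frac J8\log d$. By Harnack's inequality, it is at least $\frac J{24}\log d$ on $D(x,2c\rho)$.

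Thus both $D(x,2c\rho)$ and its image under $g_J$ have diameter $O(d^{-J/24})$. By \eqref{eq:Lip}, its image under $g_{J+i}$ has diameter $O(C_0^id^{-J/24})$. So $D(x,c\rho)$ is $\lfloor(1+\gamma)J\rfloor$-tame if $\gamma$ is small.

It remains to count discs. The points with $\rho=d^{-J/4}$ need $O(d^{J/2})$ of them. The remaining points with $\rho_1\leq\rho<2\rho_1$ lie within $2\rho_1$ of $Z$, so they need $O(\#Z)$. There are $O(J)$ dyadic values $\rho_1$ to consider.
\end{proof}

Part (a) below is an arithmetic counterpart of the growth estimate in \cite{DGV}.

\begin{prop}\label{prop:expand}
There is a constant $\gamma_1>0$ such that the following hold.
\begin{itemize}
\item[(a)] All but $O(d^{2G})$ low parameters $t$ satisfy
$$\Prob\bigl(t^\sigma\in Q,\ \|a_G'(t^\sigma)\|\leq e^{\chi G}\bigr)\leq e^{-\gamma_1G}.$$
\item[(b)] Let $t$ be low and let $J$ be large, with $2J\leq J_*$. All but $O(d^{2J})$ low points $(t,z)$ above $t$ satisfy
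$$\Prob\bigl(t^\sigma\in Q,\ \|(f_{t^\sigma}^J)'(z^\sigma)\|\leq e^{\chi J}\bigr)\leq e^{-\gamma_1J}.$$
\item[(c)] For each fixed $A\geq1$ there is $A'\geq5$ with the following property. If $Z\subset\kbar$ has at most $N^A$ elements, then all but $N^{A'}$ low parameters $t$ satisfy
$$\Prob\bigl(t^\sigma\in Q,\ \dist(\xi(t)^\sigma,Z^\sigma)\leq N^{-A'}\bigr)\leq N^{-A}.$$
\end{itemize}
\end{prop}
\begin{proof}
For (a) and (b), apply Lemma~\ref{lem:tame} to the discs of Lemma~\ref{lem:cover}. For (c), take the least $J$ with $d^J\geq N^{4A}$. If $A'$ is large, the points in question lie in $O(N^A)$ discs of radius $C_0^{-2J}$. These are $J$-tame by \eqref{eq:Lip}, so Lemma~\ref{lem:tame} applies again.
\end{proof}

\section{Points near the critical locus}\label{sec:crit}

For a complex point $(t,z)$, put $\delta(t,z)=-\log\|f_t'(z)\|$. In this section $y$ satisfies
\begin{equation}\label{eq:y}
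(\log\Lambda)^2\leq y\leq2N.
\end{equation}
For a low point $x=(t,z)$ such that $z$ is not a critical point of $f_t$, define
$$\theta_y(x)=\Prob\bigl(t^\sigma\in Q,\ \delta(x^\sigma)\geq y\bigr).$$
Over $Q$, the norm $\|f_t'(z)\|$ is comparable to $\prod_i[z,c_i(t)]$. So this event implies
\begin{equation}\label{eq:near}
|z^\sigma-c_i(t)^\sigma|\leq e^{-y/(2d)}\quad\text{for some }i,
\end{equation}
and \eqref{eq:Liouville} gives
\begin{equation}\label{eq:trivial}
\theta_y(x)=O(1/y).
\end{equation}
This bound is not summable in $y$, and we must improve it. Call $x$ \emph{$y$-heavy} if $\theta_y(x)>\eta/y$. The set of $y$-heavy points is stable under $\mathrm{Gal}(\kbar/k)$.

\begin{lemma}\label{lem:upper}
The $y$-heavy points lie in the union of a curve of degree $O(y\Lambda^2\eta^{-2})$ and at most $N^2$ vertical fibers.
\end{lemma}
\begin{proof}
Let $C_2$ be a large constant, let $q=\lceil C_2\Lambda/\eta\rceil$, and let $J$ be least with $d^J\geq C_2qy\Lambda/\eta$. Then $d^J=O(y\Lambda^2\eta^{-2})=o(N^2)$. Hence $J\leq J_*$, and $J=o(y)$ by \eqref{eq:y}. We use $\mathbf v=\mathbf b_J\otimes\mathbf m_J$, which has $n\gg d^{2J}/J$ coordinates. We write it as a vector of polynomials by means of $\Phi_t^j(z,1)$.

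For $t\in Q$, the function $U_t=\log(\|\Phi_t(\cdot)\|/\|\cdot\|^d)$ is Lipschitz on $\bP^1(\C)$, uniformly in $t$, and
$$\log\|\Phi_t^j(z,1)\|=d^j\log\|(z,1)\|+\sum_{p<j}d^{j-1-p}U_t(f_t^p(z)).$$
So there is a constant $C_3$ such that, for $j<J$, the left side varies by at most $1$ on the disc $|z-c_i(t)|\leq C_3^{-J}$. On that disc, $\|\mathbf v(t,z)\|$ varies by a factor $e^{O(J)}$. Consider the Taylor polynomial
$$\sum_{s<q}(z-c_i(t))^s\,\mathbf v_{i,s}(t)$$
of $\mathbf v(t,\cdot)$ at $c_i(t)$. Under \eqref{eq:near}, it approximates $\mathbf v(t,z)$ with relative error at most
$$e^{O(J)}\bigl(C_3^Je^{-y/(2d)}\bigr)^q\leq e^{-qy/(4d)}.$$

The coordinates of $\mathbf v_{i,s}$ are polynomials of degree $O(d^J)$ in the coordinates of $t$. On the curve $B^\sigma$, such polynomials form a space of dimension $O(d^J)$. Therefore the vectors $\mathbf v_{i,s}(t)$, for all $i$, all $s<q$ and all $t\in B^\sigma$, span a space of dimension $w=O(qd^J)$. With $P=qy/(4d)$, the threshold in Lemma~\ref{lem:det} is
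$$O\Bigl(\frac{qJ}{d^J}+\frac{J}{qy}\Bigr)=O\Bigl(\frac{\eta}{C_2y}\Bigr).$$
For large $C_2$, the heavy points therefore map into a hyperplane. It can be chosen over $k$, by Galois stability. By Lemma~\ref{lem:indep}, it gives an equation of degree $O(d^J)$ that does not vanish identically on $B\times\bP^1$.
\end{proof}

We next show that only components of degree close to $y$ matter.

\begin{lemma}\label{lem:lower}
There is a constant $c>0$ such that an irreducible curve $\Gamma$ with $\deg\Gamma\leq cy/\Lambda$ contains at most $N^{O(1)}$ points that are $y$-heavy.
\end{lemma}
\begin{proof}
The graphs of $\infty$ and of the $c_i$ contain no heavy points, so assume that $\Gamma$ is none of them. Fix $i$, and map $\Gamma$ to the plane by $(t,z)\mapsto(\xi(t),z-c_i(t))$. This map has fibers of bounded size. The closure of its image over $k_0$ is defined by an irreducible $P\in k_0[X,Y]$ of degree $D=O(\deg\Gamma)$, and $P(X,0)\neq0$.

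We first bound the projective height $h(P)$. We may assume that the heavy points have more than $2D^2$ images, since otherwise we are done. Let $S$ consist of these images and their conjugates over $k_0$. The points of $S$ have bounded height. By B\'ezout's theorem, the space $W$ of polynomials of degree at most $2D$ vanishing on $S$ consists of the products $PR$ with $\deg R\leq D$.

The annihilator of $W$ is spanned by $O(D^2)$ evaluation functionals, each of height $O(D)$. So the Pl\"ucker point of $W$ has height $O(D^3)$. On the other hand, $\|PR\|_v=\|P\|_v\|R\|_v$ at nonarchimedean places, and $\|PR\|_v\geq e^{-O(D)}\|P\|_v\|R\|_v$ at archimedean ones, by the lemmas of Gauss and Gelfond \cite[Section~1.6]{BG}. Taking the top exterior power of $R\mapsto PR$, we see that the height of $W$ is at least $\binom{D+2}{2}(h(P)-O(D))$. Hence $h(P)=O(D)$.

By \eqref{eq:size}, we may take $P\in\Z[u,X,Y]$ of total degree $O(D)$, with coefficients of size $e^{O(D)}$. If $(t,z)\in\Gamma$, $t^\sigma\in Q$, and \eqref{eq:near} holds for our $i$, then
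\begin{equation}\label{eq:small}
|P(u^\sigma,\xi(t)^\sigma,0)|\leq e^{O(D)-y/(2d)}.
\end{equation}

Let $Z\subset\kbar$ be the set of roots of $P(u,X,0)$, and let $g\in\Z[u]$ be its leading coefficient in $X$. Apply Proposition~\ref{prop:expand}(c) with $A=2$, and put $\rho=N^{-A'}$. We have $|g(u^\sigma)|\geq\rho^{O(D)}$ except with probability $O(D\rho)$. To see this, factor $g$ in its last variable, which is within $\rho$ of a root with probability $O(D\rho)$, and repeat with the leading coefficient until a nonzero integer remains.

Now exclude the $N^{A'}$ exceptional parameters. For any other low $t$, the left side of \eqref{eq:small} is at least $\rho^{O(D)}=e^{-O(D\Lambda)}$ whenever $t^\sigma\in Q$, except with probability $O(N^{-2})$. If $c$ is small, this is incompatible with \eqref{eq:small}. Summing over $i$ gives $\theta_y(t,z)=O(N^{-2})<\eta/y$. Finally, each excluded parameter has at most $\deg\Gamma$ points of $\Gamma$ above it.
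\end{proof}

\begin{prop}\label{prop:few}
There is a set $\cC_y$ of $O(\Lambda^3\eta^{-2})$ irreducible curves, each of degree at most $N^2$, whose union contains all $y$-heavy points except those above $N^{O(1)}$ parameters.
\end{prop}
\begin{proof}
Take the components of degree greater than $cy/\Lambda$ of the curve in Lemma~\ref{lem:upper}. Apply Lemma~\ref{lem:lower} to the other components.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:target}}\label{sec:main}

We say that a parameter counted in Theorem~\ref{thm:main} has \emph{type I}, and we put $L=m+n$ for it. A parameter counted in Theorem~\ref{thm:target} has \emph{type II}. We will discard $e^{O(G)}$ parameters and show that none of either type with $L\leq N$ remains. This proves both theorems for large $N$, and enlarging $C$ covers the remaining $N$.

\subsection{The exceptional parameters}
Let $\cC$ be the union of the sets $\cC_y$, where $y$ runs over the powers of $2$ satisfying \eqref{eq:y}. Let $\Pi$ be the union of the curves $F^j(\Gamma)$ with $\Gamma\in\cC$ periodic and $0\leq j\leq N$. Let $\Pi'$ be the union of $\Pi$ and the preimage under $F^{J_*}$ of the graph of $\beta$. Then $\deg\Pi'\leq N^{O(1)}$.

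Let $Z$ be the set of values $\xi(t)$ such that, above $t$, either the normalization of $\Pi'$ is ramified over $B$, or a non-constant branch of $\Pi'$ takes one of the values $0,1,\infty$. The genus of a component is at most quadratic in its degree, so $\#Z\leq N^{O(1)}$.

Put $C_4=3+4(\log C_0)/\chi$. We discard:
\begin{itemize}
\item[(1)] the parameters of either type with $L\leq C_4G$;
\item[(2)] the exceptions in Proposition~\ref{prop:expand}(a), in Proposition~\ref{prop:expand}(c) for this $Z$, and in Proposition~\ref{prop:few} for each of our values of $y$;
\item[(3)] the parameters below $\Gamma\cap F^{-g}(\Gamma)$, for non-periodic $\Gamma\in\cC$ and $1\leq g\leq G$;
\item[(4)] the parameters where $\Pi$ meets the graph of some $a_j$ with $j\leq G$, or where the graph of $\beta$ meets a component of $\Pi$ other than itself;
\item[(5)] the parameters below a fixed point of $F^{n'}$, with $1\leq n'\leq N$, on a component of $\Pi$ where $F^{n'}$ is not the identity.
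\end{itemize}
There are $e^{O(G)}$ such parameters. For (1), use $h_K(a_j)=O(d^j)$. In (3) and (4), the curves being intersected have no common component, so B\'ezout's theorem and \eqref{eq:deg} apply. In (5), the functions $z$ and $f_t^{n'}(z)$ on the component are distinct and have degree $O(\deg\Pi)$, because periodic points have bounded height $h_K$.

Suppose that a parameter $t$ with $L\leq N$ remains. Put $x_j=(t,a_j(t))$ and
$$T=\begin{cases}
L-J_*&\text{in type II,}\\
m&\text{in type I, if }x_m\in\Pi,\\
L&\text{in type I, if }x_m\notin\Pi.
\end{cases}$$
By (1) and (4), we have $T>G$. The points $x_j$ with $G\leq j<T$ are low, by Lemma~\ref{lem:H}. They are distinct, by the minimality of $L$. Only finitely many $a_j$ are critical points of $\varphi$, so $a_j(t)$ is not critical for $G\leq j<L$.

No $x_j$ with $j<T$ lies on a periodic $\Gamma\in\cC$. Indeed, if it did, then $a_j(t)$ would be periodic and $x_L\in F^{L-j}(\Gamma)\subset\Pi$. In type I this gives $j\geq m=T$, a contradiction. In type II, (4) shows that $F^{L-j}(\Gamma)$ is the graph of $\beta$. Then $\beta$ is periodic, and its period is less than $J_*$ since $N$ is large. The periodic point $a_j(t)$ would reach $\beta(t)$ in fewer than $J_*$ steps, contrary to the minimality of $L$.

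By (3), it follows that any $G$ consecutive points $x_j$ with $j<T$ include at most one on each curve of $\cC$. For $\ell\geq G$, let $I_\ell$ be the set of $j$ with $G\leq j<\min\{\ell,T\}$. The number of $j\in I_\ell$ for which $x_j$ is $y$-heavy is
$$O(\Lambda^3\eta^{-2}\ell/G)=O(\eta\ell).$$
Use \eqref{eq:trivial} for these indices and $\theta_y\leq\eta/y$ for the others. For each of our values of $y$, we obtain
\begin{equation}\label{eq:sum}
\sum_{j\in I_\ell}\theta_y(x_j)=O(\eta\ell/y).
\end{equation}

\subsection{Expansion along the orbit}
From here on we omit $\sigma$ from the notation.

\begin{lemma}\label{lem:CE}
Fix $\epsilon\in(0,1)$. Outside an event of probability $o(1)$, if $t\in Q$ then
\begin{equation}\label{eq:CE}
\log\|(f_t^{j-i})'(a_i(t))\|\geq\chi(j-i)-\epsilon j\qquad\text{for all }G\leq i\leq j\leq T.
\end{equation}
\end{lemma}
\begin{proof}
All random variables in this proof are set to $0$ when $t\notin Q$. Let $\ell$ run over the numbers $2^sG\leq2N$ with $s\geq0$, and put $J=\lfloor\log\ell/(4\log d)\rfloor$. Call $p\in I_\ell$ \emph{slow} if $\|(f_t^J)'(a_p(t))\|\leq e^{\chi J}$, and let $S_\ell$ be the number of slow indices. The $x_p$ are distinct, so Proposition~\ref{prop:expand}(b) gives a constant $\gamma_2>0$ with
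$$\Ex(S_\ell)\leq O(\ell^{1/2})+\ell e^{-\gamma_1J}=O(\ell^{1-3\gamma_2}).$$
Let $R_\ell$ be the sum of $\min\{\delta(x_p),\ell\}$ over the $p\in I_\ell$ with $\delta(x_p)>\ell^{\gamma_2}$. The powers of $2$ in $[\ell^{\gamma_2}/2,\ell]$ satisfy \eqref{eq:y}. Summing \eqref{eq:sum} over them gives
$$\Ex(R_\ell)\leq\sum_y2y\sum_{p\in I_\ell}\theta_y(x_p)=O(\Lambda\eta\ell).$$
By Markov's inequality, we have $S_\ell\leq\ell^{1-2\gamma_2}$ and $R_\ell\leq\epsilon\ell/4$ for every $\ell$, except with probability
$$O(G^{-\gamma_2}+\Lambda^2\eta/\epsilon)=o(1).$$

Assume these bounds. Since $R_\ell<\ell$, the truncation at $\ell$ in its definition has no effect. Given $i\leq j$, choose $\ell$ with $j\leq\ell<2j$. Cut $[i,j)$ into blocks of length $J$ and one shorter block. A full block whose first index is not slow contributes at least $\chi J$ to the left side of \eqref{eq:CE}. The other blocks contain at most $(S_\ell+1)J$ indices. Each of these contributes at least $-\ell^{\gamma_2}$, unless it is counted in $R_\ell$. So the left side is at least
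$$\chi(j-i)-(S_\ell+1)J(\chi+\ell^{\gamma_2})-R_\ell\geq\chi(j-i)-\epsilon\ell/2.\qedhere$$
\end{proof}

Fix a small $\epsilon<\min\{1,\chi/2\}$, to be specified below. By \eqref{eq:Q}, Proposition~\ref{prop:expand} and Lemma~\ref{lem:CE}, with probability at least $9/10-o(1)$ we have \eqref{eq:CE} together with
\begin{equation}\label{eq:good}
t\in Q,\qquad\|a_G'(t)\|>e^{\chi G},\qquad\dist(\xi(t),Z)>N^{-A'},
\end{equation}
where $A'$ is a constant. Consider such an embedding.

Let $s_j=a_j'(t)$, a tangent vector at $a_j(t)$, and let $M_j=\|(f_t^{j-G})'(a_G(t))\|$. The chain rule gives
\begin{equation}\label{eq:chain}
s_{j+1}=f_t'(a_j(t))\,s_j+(\partial_\xi f_t)(a_j(t)).
\end{equation}
Hence, by \eqref{eq:Lip} and \eqref{eq:CE}, for $G\leq j\leq T$ we have
$$\Bigl|\frac{\|s_j\|}{M_j}-\|s_G\|\Bigr|\leq C_0\sum_{G<p\leq j}\frac1{M_p}=O(e^{\epsilon G}).$$
So $\|s_j\|$ is within a factor $2$ of $M_j\|s_G\|$. Using \eqref{eq:CE} again, we get
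\begin{equation}\label{eq:slopes}
\|s_j\|\geq\tfrac12e^{\chi j/2},\qquad\|s_j\|\geq\tfrac14e^{\chi(j-i)-\epsilon j}\|s_i\|\qquad(G\leq i\leq j\leq T).
\end{equation}

\subsection{The case $T<L$}
We claim that a branch of $\Pi'$ through $x_T$ is the graph of a holomorphic function $p$ with $p'(t)=s_T$.

In type II, this holds because $F^{J_*}$ is \'etale at $x_T$ and the graphs of $a_L$ and $\beta$ are tangent at $t$. In type I, (5) shows that $F^n$ is the identity on a component of $\Pi$ through $x_m$. The multiplier $\lambda$ of the cycle is not $1$, so near $x_m$ the fixed locus of $F^n$ is the graph of a single function $p$. Applying \eqref{eq:chain} $n$ times gives an affine map with linear part $\lambda$. It fixes $p'(t)$, and it fixes $s_m$ because $s_{m+n}=s_m$. So $p'(t)=s_m$, which proves the claim.

By \eqref{eq:good} and the definition of $Z$, the function $p$ extends to the disc of radius $N^{-A'}$ about $t$. There it is constant or omits $0,1,\infty$. Montel's theorem gives $\|s_T\|=O(N^{A'})$. Since $T>G\geq\Lambda^{10}$, this contradicts \eqref{eq:slopes}.

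\subsection{The case $T=L$}
Here $t$ has type I, so $s_L=s_m$. If $m<G$, then \eqref{eq:slopes} and \eqref{eq:Lip} give $\frac12e^{\chi L/2}\leq C_0^G$, contrary to (1). So $m\geq G$, and \eqref{eq:slopes} with $(i,j)=(m,L)$ gives
\begin{equation}\label{eq:short}
\chi n\leq\epsilon L+\log4.
\end{equation}

The multiplier $\lambda$ is a product of $n$ factors of bounded height, and $\lambda\neq1$. By \eqref{eq:Liouville} and Markov's inequality, there is a constant $C_5$, independent of $\epsilon$, such that $|1-\lambda|\geq e^{-C_5n}$ with probability at least $9/10$. We may therefore assume that our embedding has this property too. The chain rule and \eqref{eq:Lip} give $\|(1-\lambda)s_m\|\leq C_0^n$. Thus
$$\tfrac12e^{\chi L/2}\leq\|s_L\|=\|s_m\|\leq e^{(C_5+\log C_0)n}.$$
If $\epsilon\leq\chi^2/(4(C_5+\log C_0))$, this contradicts \eqref{eq:short}, since $L$ is large. So no parameter remains, and both theorems are proved.\qed

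\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

We keep the model of Section~\ref{sec:heights}, with $k$ a number field. The set of parameters where $\alpha$ is active is the support of its bifurcation measure $\mu$, which has continuous local potentials and hence no atoms \cite{DeM03}. In particular, the hypothesis survives the removal of finitely many parameters.

We use the equidistribution theorem of Yuan and Zhang \cite[Theorem~6.2.3]{YZ} in the following form. If $\mu\neq0$, and $t_1,t_2,\ldots\in B(\Qbar)$ are distinct parameters at which $\alpha$ is preperiodic, then their Galois orbits over $k$ equidistribute with respect to the normalization of $\mu$.

\begin{lemma}\label{lem:motion}
There is a disc $\Delta$ with $\mu(\Delta)>0$ over which the preperiodic points of the maps $f_t$ form a union of disjoint holomorphic graphs.
\end{lemma}
\begin{proof}
Start with a disc of stable parameters having positive measure. We use the standard properties of stable families \cite[Theorem~4.2]{McM}. The preperiodic points in the Julia set follow its holomorphic motion. The finitely many cycles in the Fatou set are attracting cycles or centers of Siegel discs, and they keep their type. It remains to follow their iterated preimages.

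Suppose that $f_t^j(c_i(t))$ equals a point $p(t)$ of such a cycle for one parameter. Then it stays in the Fatou component of $p(t)$ throughout the disc. In a Siegel disc, only the center lands on the cycle. In the attracting case, omit the finitely many parameters where the local degree of the return map jumps. Locally, a later iterate of $c_i$ then lies in an invariant neighborhood of $p$ in which only $p$ lands on the cycle.

So the parameters where some equation $f_t^j(c_i(t))=p(t)$ holds without holding identically lie in a closed countable set. Add to this set the parameters where distinct critical points collide. Since $\mu$ has no atoms, a smaller disc $\Delta$ of positive measure avoids it. Over $\Delta$, each iterated preimage of each of our cycles has constant cardinality, so it is a disjoint union of graphs.
\end{proof}

Fix $j$ such that no $a_i$ with $i\geq j$ is a critical point of $\varphi$. At a Wieferich parameter $t\in\Delta$, the graph of $a_j$ is tangent to the preperiodic graph through $(t,a_j(t))$. Indeed, at time $\max\{m,j\}$ the two slopes are fixed by the same affine map with linear part $\lambda\neq1$, so they agree. Condition (ii) of Definition~\ref{def:W} lets us pull this equality back to time $j$.

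These tangencies cannot accumulate in $\Delta$. This is a case of \cite[Lemma~6.4]{BLS}, and we include the argument. Suppose that $a_j$ is tangent to preperiodic graphs $p_\nu$ at distinct parameters $t_\nu\to t_*\in\Delta$. By the $\lambda$-lemma \cite[Theorem~4.1]{McM}, the preperiodic graphs and their limits form a normal family with disjoint graphs. So we may assume that $p_\nu\to p_*$. This family is invariant under $F$, and $\alpha$ is active in $\Delta$, so $a_j\neq p_*$.

In an affine chart, $g=a_j-p_*$ has an isolated zero at $t_*$. For large $\nu$, the function $p_\nu-p_*$ has no zeros and has modulus less than $1$ on a fixed disc about $t_*$. It agrees with $g$ to first order at $t_\nu$. The gradient estimate for the positive harmonic function $-\log|p_\nu-p_*|$ therefore gives
$$\frac{|g'(t_\nu)|}{|g(t_\nu)|}=O\Bigl(\log\frac1{|g(t_\nu)|}\Bigr).$$
The left side is comparable to $|t_\nu-t_*|^{-1}$, and the right side to its logarithm. This is impossible.

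So the Wieferich parameters form a closed discrete subset of $\Delta$, whose complement is an open set of positive measure. They also form a Galois stable subset of $B(\Qbar)$. If there were infinitely many, equidistribution would place some of them in that complement. This proves Theorem~\ref{thm:finite}.\qed

\end{document}
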